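# Correctness and Completeness of Normal Programs — Two Short Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

Drabent and Miłkowska (2005) gave a declarative method of verifying normal logic programs under the 3-valued completion semantics. The method rests on two theorems. The first states that two classical verification conditions imply correctness. The second states that a correct program is complete for each query that terminates without floundering. We give short proofs of both theorems in their full generality.

Correctness is obtained from the Knaster–Tarski theorem and a symmetry of the fixed point equations. No translation into another completion, 4-valued logic or transfinite iteration is involved. The 2-valued characterization of the semantics, on which the original proof depends, becomes a corollary.

For completeness we add one atom to the query and one fact to the program. This turns the given SLDNF-tree into a finitely failed tree of the same shape. So the trees need not be instantiated, a step whose formalization the original proof omits.

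## 1 Introduction

This paper is concerned with the justification of a method for verifying logic programs with negation. A program is *correct* when it yields only results that its specification allows, and *complete* when it yields all the results that the specification requires. Drabent and Miłkowska (2005) showed how to establish both properties for the 3-valued completion semantics of Kunen (1987), with a pair of ordinary 2-valued interpretations as the specification. Their main results are a theorem on correctness (their Theorem 4.6) and a theorem on completeness (their Theorem 4.21).

The theorems are easy to apply, but their proofs are indirect. The proof of the first translates the program into the partial completion of Stärk (1996) and applies two theorems of that paper. The proof of the second passes from an SLDNF-tree for a query to a tree for an instance of the query. The unifiers change, some branches disappear, and the selection of literals has to be transferred from one tree to the other. The formalization of this transfer is left out.

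We avoid both constructions. For correctness, we write the condition of being a model of the completion as two equations on a pair of sets. Exchanging the sets maps solutions to solutions. This alone shows that the least solution is a 3-valued model, and the theorem follows by monotonicity. For completeness, we leave the given tree as it is, and let each node carry an extra atom recording the current instance of the query. The atom is selected last, and is defined so that it fails. Our only tools are the Knaster–Tarski theorem and soundness of SLDNF-resolution; the original proof uses the latter too.

Section 2 fixes the notation and states these two results. Section 3 treats first correctness and then completeness. Section 4 discusses related work and says which ingredients of the proofs are known.

## 2 Preliminaries

We follow the terminology of Doets (1994). A first order language $\mathcal L$ is fixed. A *query* is a finite conjunction of literals, and a *program* is a finite set of clauses $H\leftarrow B$, where $H$ is an atom and $B$ is a query. The symbol $=$ does not occur in programs or queries, and always denotes identity.

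A *preinterpretation* $\mathcal J$ gives a nonempty carrier and a meaning to the function symbols. All our preinterpretations satisfy the Clark equality theory CET; they need not be Herbrand ones. A $\mathcal J$-*atom* is a predicate symbol applied to elements of the carrier, and an *interpretation* is a set of $\mathcal J$-atoms. The $\mathcal J$-atom denoted by an atom $A$ under a valuation $\nu$ is written $A^\nu$. Free variables are read universally. In particular, $I\models\neg Q$ means that $Q$ holds in $I$ under no valuation.

Let $p(\vec t_i)\leftarrow B_i$, for $i=1,\ldots,m$, be the clauses of a program $P$ for a predicate symbol $p$. Let $\vec y_i$ be the variables of the $i$-th clause, let $\vec x$ be new variables, and put

$$D_p \;=\; \bigvee_{i=1}^{m}\exists\vec y_i\,(\vec x=\vec t_i\wedge B_i).$$

The empty disjunction is false. The theory ONLY-IF$(P)$ consists of the implications $p(\vec x)\to D_p$, and the completion $comp(P)$ consists of CET and the equivalences $p(\vec x)\leftrightarrow D_p$. In a 3-valued interpretation, $\neg,\wedge,\vee,\exists$ have their strong Kleene meaning, and an equivalence holds when its two sides have the same value. We write $comp(P)\models_3F$ if $F$ is true, under every valuation, in every 3-valued model of $comp(P)$.

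SLDNF-trees are those of Apt and Doets (1994). Such a tree has a *main tree* of queries, with an arbitrarily selected literal in each nonempty node. A selected atom is resolved as in an SLD-tree, and its node is marked *failed* if no clause applies. Input clauses are variable disjoint from the root and from the earlier input clauses of the branch. A selected ground literal $\neg A$ has a *subsidiary tree* for $A$. The literal is deleted if that tree finitely fails, and the node is marked *failed* if that tree succeeds. A node with a non-ground negative literal selected flounders.

Empty nodes are marked *success*. If $\theta$ is the composition of the mgu's leading from the root $Q$ to such a node, then $Q\theta$ is a *computed answer*. We call an SLDNF-tree *finished* if its main tree is finite and each leaf of the main tree is marked *failed* or *success*. Nothing more is required of the subsidiary trees. A finished tree without a computed answer is *finitely failed*.

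We use the following two standard results.

**Knaster–Tarski theorem** (Tarski 1955). A monotone map $\Phi$ on a complete lattice has a fixed point that lies below every $z$ with $\Phi(z)\preceq z$.

**Soundness of SLDNF-resolution** (Doets 1994; Apt and Bol 1994). For any program $P$ and any selection of literals, if $Q\theta$ is a computed answer then $comp(P)\models_3Q\theta$, and if $Q$ has a finitely failed SLDNF-tree then $comp(P)\models_3\neg Q$.

## 3 Reasoning about normal programs

We first introduce specifications and describe the 3-valued models in the same terms. The two theorems are proved in Sections 3.3 and 3.4. Definitions 3.1, 3.3 and 3.7 are those of Drabent and Miłkowska (2005).

### 3.1 Specifications for normal programs

*Definition 3.1*
A **specification** is a pair $(S,C)$ of interpretations over a common preinterpretation.

Informally, only the atoms of $S$ may succeed, and only those outside $C$ may fail. We do not assume $C\subseteq S$.

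Take a new predicate symbol $p'$ for each $p$ other than $=$. For a query or program $F$, priming the predicate symbols of its negative literals gives $F'$, and priming those of its positive literals (including heads) gives $F''$. Priming all the atoms of $C$ gives $C'$. The theory ONLY-IF$(P'')$ has one implication for each primed symbol.

It is convenient to express this renaming by an order of arguments. Let $X,Y$ be interpretations over $\mathcal J$. For a query $Q$, let $V_Q(X,Y)$ be the set of those valuations $\nu$ for which

$$A^\nu\in X\ \text{ for each positive literal } A \text{ of } Q,\qquad A^\nu\notin Y\ \text{ for each negative literal }\neg A\text{ of }Q.$$

Thus in $S\cup C'$ the query $Q'$ holds exactly under the valuations from $V_Q(S,C)$, and $Q''$ exactly under those from $V_Q(C,S)$. For a program $P$ put

$$T(X,Y)=\{\,H^\nu \mid (H\leftarrow B)\in P,\ \nu\in V_B(X,Y)\,\}.$$

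Both $V_Q$ and $T$ are monotone in the first argument and antimonotone in the second.

### 3.2 Characterization of 3-valued models

We represent a 3-valued interpretation by a pair $(X,Y)$ with $X\subseteq Y$. Here $X$ is the set of true $\mathcal J$-atoms, and $Y$ the set of those that are not false. By the truth tables, under a valuation $\nu$,

$$Q\text{ is true iff }\nu\in V_Q(X,Y),\qquad Q\text{ is not false iff }\nu\in V_Q(Y,X). \tag{1}$$

*Lemma 3.2*
A pair $(X,Y)$ with $X\subseteq Y$ is a 3-valued model of $comp(P)$ iff

$$X=T(X,Y)\quad\text{and}\quad Y=T(Y,X). \tag{2}$$

*Proof*
By (1), $D_p$ is true at $\vec e$ iff $p(\vec e)\in T(X,Y)$, and it is not false at $\vec e$ iff $p(\vec e)\in T(Y,X)$. So (2) says that $p(\vec x)$ and $D_p$ always have the same value. □

### 3.3 Correctness of normal programs

*Definition 3.3*
A program $P$ is **correct** w.r.t. $(S,C)$ if, for every query $Q$,

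(i) $comp(P)\models_3Q$ implies $S\cup C'\models Q'$, and

(ii) $comp(P)\models_3\neg Q$ implies $S\cup C'\models\neg Q''$.

The following is Theorem 4.6 of Drabent and Miłkowska (2005). The interpretation of equality, which they list explicitly in (b), is implicit here.

*Theorem 3.4 (Correctness)*
A program $P$ is correct w.r.t. a specification $(S,C)$ whenever

(a) $S\cup C'\models P'$, and

(b) $S\cup C'\models\text{ONLY-IF}(P'')$.

*Proof*
By the definition of $T$, condition (a) says $T(S,C)\subseteq S$, and (b) says $C\subseteq T(C,S)$.

Order all the pairs of interpretations over the given preinterpretation by putting $(X,Y)\preceq(X_1,Y_1)$ iff $X\subseteq X_1$ and $Y\supseteq Y_1$. This is a complete lattice, the map $\Phi(X,Y)=(T(X,Y),T(Y,X))$ is monotone, and $\Phi(S,C)\preceq(S,C)$. Let $(X,Y)$ be the fixed point given by the Knaster–Tarski theorem. It satisfies (2), and $X\subseteq S$, $C\subseteq Y$.

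The equations (2) are symmetric in $X$ and $Y$, so $(Y,X)$ is a fixed point too. Hence $(X,Y)\preceq(Y,X)$, that is, $X\subseteq Y$. By Lemma 3.2, $(X,Y)$ is a 3-valued model of $comp(P)$.

Now apply (1). If $comp(P)\models_3Q$ then every valuation is in $V_Q(X,Y)\subseteq V_Q(S,C)$, which gives (i). If $comp(P)\models_3\neg Q$ then $V_Q(C,S)\subseteq V_Q(Y,X)=\emptyset$, which gives (ii). □

*Example 3.5*
Let $P=\{p\leftarrow\neg p\}$, with $p$ the only predicate symbol. The equations (2) have two solutions, $(\{p\},\emptyset)$ and $(\emptyset,\{p\})$, which are mirror images of each other. The first is the specification allowing $p$ both to succeed and to fail; it is not a 3-valued interpretation. The second is the least solution, the model in which $p$ is undefined.

Notice that any proof of the theorem has to establish the existence of a model. Let $q$ be a new 0-ary predicate symbol, let $S$ contain all the $\mathcal J$-atoms except $q$, and let $C=\emptyset$. Then (a) and (b) hold, so the theorem gives $comp(P)\not\models_3q$. Thus it implies that every completion has a 3-valued model. The proof above does little more than show this.

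The 2-valued characterization of the semantics (Lemma 4.4 of Drabent and Miłkowska 2005) now follows from the theorem. We do not need it in what follows.

*Corollary 3.6 (2-valued characterization)*
Let $\Gamma=P'\cup\text{ONLY-IF}(P'')\cup\text{CET}$. Then $comp(P)\models_3Q$ iff $\Gamma\models Q'$, and $comp(P)\models_3\neg Q$ iff $\Gamma\models\neg Q''$.

*Proof*
The models of $\Gamma$ are the interpretations $S\cup C'$ satisfying (a) and (b), so the "only if" parts are Theorem 3.4. Conversely, if $(X,Y)$ is a 3-valued model of $comp(P)$ then $X\cup Y'$ is a model of $\Gamma$, by (2). The "if" parts follow by (1). □

### 3.4 Completeness of normal programs

*Definition 3.7*
A program $P$ is **complete for a query** $Q$ w.r.t. $(S,C)$ if $S\cup C'\models Q''$ implies $comp(P)\models_3Q$, and $S\cup C'\models\neg Q'$ implies $comp(P)\models_3\neg Q$.

It is **SLDNF-complete for** $Q$ w.r.t. $(S,C)$ if

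(i) whenever $S\cup C'\models Q''\sigma$, the query $Q\sigma$ is an instance of a computed answer of some SLDNF-tree for $Q$, and

(ii) whenever $S\cup C'\models\neg Q'$, the query $Q$ has a finitely failed SLDNF-tree.

The following is Theorem 4.21 of Drabent and Miłkowska (2005). It assumes correctness only, and not the stronger conditions (a) and (b).

*Theorem 3.8 (Completeness)*
Let $\mathcal L$ have infinitely many function symbols. If $P$ is correct w.r.t. $(S,C)$ and a query $Q$ has a finished SLDNF-tree, then $P$ is SLDNF-complete and complete for $Q$ w.r.t. $(S,C)$.

The main step is to show that whatever a finished tree does not compute is false. We reduce this to soundness of finite failure.

*Lemma 3.9*
Let $Q\theta_1,\ldots,Q\theta_n$ ($n\ge0$) be the computed answers of a finished SLDNF-tree for $P$ and $Q$. If $Q\tau$ has no common instance with any $Q\theta_i$, then $comp(P)\models_3\neg Q\tau$.

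*Proof*
Let $\vec x$ be the variables of $Q$. Extend the language by a new predicate symbol $r$, and put $P_r=P\cup\{\,r(\vec x\tau)\leftarrow\,\}$.

To each node of the main tree append the atom $r(\vec x\theta)$, where $\theta$ is the composition of the mgu's leading to that node. Keep the selected literals, input clauses, mgu's, subsidiary trees and *failed* marks. Every step remains legal for $P_r$, as the root has no new variables and the new fact applies to none of the old selected atoms.

A former *success* leaf now consists of an atom $r(\vec x\theta_i)$. The new fact does not apply to it, since a unifier would yield a common instance of $Q\theta_i$ and $Q\tau$. So we mark it *failed*, and obtain a finitely failed SLDNF-tree for $P_r$ and the query $Q\wedge r(\vec x)$. By soundness, and by applying $\tau$,

$$comp(P_r)\models_3\neg\big(Q\tau\wedge r(\vec x\tau)\big).$$

Take any 3-valued model of $comp(P)$. Make $r$ true on the values of $\vec x\tau$ and false elsewhere; this gives a model of $comp(P_r)$. In it $r(\vec x\tau)$ is true under every valuation, so $Q\tau$ is false under every valuation. As $r$ does not occur in $Q\tau$, the same holds in the original model. □

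*Proof of Theorem 3.8*
Let $Q\theta_1,\ldots,Q\theta_n$ be the computed answers of the finished tree. We verify the two conditions of SLDNF-completeness.

**(i)** Let $S\cup C'\models Q''\sigma$, and let $v_1,\ldots,v_k$ be the variables of $Q\sigma$. Choose distinct function symbols $f_1,\ldots,f_k$ occurring in none of $Q\sigma,Q\theta_1,\ldots,Q\theta_n$. Let $\gamma$ map each $v_j$ to $f_j(v_j,\ldots,v_j)$, which is just $f_j$ if its arity is 0.

We have $S\cup C'\models Q''\sigma\gamma$, so by correctness $comp(P)\not\models_3\neg Q\sigma\gamma$. By Lemma 3.9,

$$Q\sigma\gamma\delta=Q\theta_i\eta\qquad\text{for some } i,\ \delta,\ \eta.$$

On both sides, replace each outermost subterm headed by one of $f_1,\ldots,f_k$ by the corresponding variable $v_j$. The left side becomes $Q\sigma$. The right side remains an instance of $Q\theta_i$, because all its occurrences of $f_1,\ldots,f_k$ come from $\eta$. So $Q\sigma$ is an instance of $Q\theta_i$.

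**(ii)** Let $S\cup C'\models\neg Q'$. If $n>0$ then soundness and correctness give $S\cup C'\models Q'\theta_1$, a contradiction. So the tree is finitely failed.

Completeness for $Q$ follows by soundness from (ii) and from (i) with the empty $\sigma$. □

*Example 3.10*
To see the construction of Lemma 3.9, take $P=\{\,p(a)\leftarrow,\ p(b)\leftarrow,\ q(b)\leftarrow\,\}$ and $Q=p(x),\neg q(x)$. With the leftmost literal selected, the root has two children. The child $\neg q(a)$ leads to success, and the child $\neg q(b)$ fails.

For $\tau=\{x/c\}$ we add the fact $r(c)$. The root becomes $p(x),\neg q(x),r(x)$, and its children become $\neg q(a),r(a)$ and $\neg q(b),r(b)$. The second fails as before. The first leads to $r(a)$, which fails too. Hence $comp(P)\models_3\neg(p(c)\wedge\neg q(c))$. The modified tree does not depend on $\tau$; only the added fact does.

The assumption on function symbols is used only to choose $f_1,\ldots,f_k$. So it is not needed for (ii), or for (i) when $Q\sigma$ is ground.

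## 4 Related work

The closest work is that of Drabent and Miłkowska (2005), to whom Theorems 3.4 and 3.8 and Corollary 3.6 are due. They derive the correctness theorem from the 2-valued characterization, and the latter from Theorems 3.2 and 3.4 of Stärk (1996). We use neither of these, and obtain the characterization as a consequence. Their result on termination is not considered here.

The ingredients of our correctness proof are known. The operator $\Phi$ and the fact that its least fixed point is a 3-valued model go back to Fitting (1985; 1991). That (a) and (b) describe a pre-fixed point of $\Phi$ is noted by Drabent and Miłkowska in their Section 4.3.3, where it serves to discuss the limits of the method. Naish and Søndergaard (2014) develop a similar view of specifications. Exchanging the components of a pair is Fitting's conflation, and it underlies the symmetric operators of Denecker et al. (2000). We claim no novelty for this symmetry. Our point is that, together with the Knaster–Tarski theorem, it is the whole proof. In particular it replaces the usual transfinite induction showing that the iterates of $\Phi$ are consistent.

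Drabent (2025) returns to both theorems, for Herbrand specifications. For correctness he refers to (Drabent 2022) and (Ferrand 1993). For completeness he builds on the ideas of the 2005 proof. He weakens the requirement on the alphabet and admits the selection of some non-ground negative literals. Besides soundness, he assumes that finite failure and success with a most general answer are preserved under instantiation. We compare with these stated assumptions only, not with the proofs in his supplementary material. Our proof requires no preservation property, since it never forms a derivation for an instance of the query.

Lemma 3.9 is a 3-valued relative of a result of Clark (1978), by which a query with a finite evaluation tree is equivalent, in the completion, to the disjunction of its answers. Naish (2006) has related results in a 3-valued setting. The atom $r(\vec x)$ is an answer literal in the sense of Green (1969). We have not seen it given a one-fact definition in order to derive completeness from soundness of failure, and we regard this as the new step of the paper. Replacing variables by terms with fresh symbols is the standard argument behind the theorem on constants. It appears as Lemma 4.22 of Drabent and Miłkowska (2005), and is studied further by Drabent (2016).

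## 5 Conclusions

We gave direct proofs of the two theorems underlying the declarative method for normal programs. They cover arbitrary preinterpretations satisfying CET, specifications in which $C$ is not included in $S$, non-ground queries and arbitrary selection of literals.

The correctness theorem reduces to the observation that the least solution of a symmetric pair of equations lies below its mirror image. The completeness theorem reduces to soundness of finite failure for a program with one more fact. We hope that arguments of this size will allow the method to be taught together with its justification.
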